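# A short proof of the free energy formula for the quantum GREM and CREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manai and Warzel computed the free energy of the generalized and continuous random energy models (GREM, CREM) in a transverse field. We give a short proof of their theorem under the same hypotheses. The main step is a deterministic trace inequality, obtained by rounding energies to a randomly shifted grid. It treats all levels of the hierarchy at once and reduces the quantum model to the classical one with an explicit error. The underlying lemma also gives their formula for the non-hierarchical GREM and their peeling principle.

## 1. The theorem

Let $Q=\{-1,1\}^N$, and let $\sigma^j$ be $\sigma\in Q$ with its $j$-th spin flipped. Functions on $Q$ act on $\ell^2(Q)$ by multiplication. For $b\in\mathbb R^N$, with Euclidean norm $|b|$, the transverse field is
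$$B=\sum_{j=1}^N b_js_j,\qquad (s_j\psi)(\sigma)=\psi(\sigma^j).$$

Let $A:[0,1]\to[0,1]$ be nondecreasing and right-continuous, with $A(1)=1$. The CREM potential is the centered Gaussian process on $Q$ with
$$\mathbb E\,U(\sigma)U(\tau)=N A(q(\sigma,\tau)),$$
where $Nq(\sigma,\tau)$ is the length of the longest common prefix of $\sigma$ and $\tau$. The GREM is the case where $A$ is a step function.

Let $\bar A$ be the concave hull of $A$, that is, its least concave majorant, and let $\bar a\ge0$ be the right derivative of $\bar A$. For $\beta\ge0$ put
$$f(s)=\begin{cases}\ln2+\beta^2s/2,&\beta^2s\le2\ln2,\\ \beta\sqrt{2s\ln2},&\beta^2s>2\ln2.\end{cases}$$

**Theorem 1** (Manai–Warzel [1, Theorems 1.2 and 1.4]). *Let $b_1,b_2,\dots$ be i.i.d., integrable and independent of $U$. Put $p=\mathbb E\ln(2\cosh\beta b_1)$. Then, almost surely,*
$$\lim_{N\to\infty}\frac1N\ln\operatorname{Tr}e^{-\beta(U-B)}
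=\max_{0\le z\le1}\Big[\int_0^z f(\bar a)\,dx+(1-z)p\Big]
=\int_0^1\max\{f(\bar a),p\}\,dx. \tag{1}$$

The integral $\int_0^z f(\bar a)\,dx$ is the truncated pressure $\Phi(\beta,z)$ of [1]. For the GREM, $\bar a$ takes constant values $\gamma_l$ on intervals $[y_{l-1},y_l)$, where $0=y_0<\dots<y_m=1$. The bracket in (1) is affine on each interval, so the limit is
$$\max_{0\le K\le m}\Big[\sum_{l=1}^K(y_l-y_{l-1})f(\gamma_l)+(1-y_K)p\Big].$$
This is [1, Theorem 1.2]. The July 2020 statement prints $1\le K\le m$, but the paramagnetic term $K=0$ is needed and is included in the proof there.

### Previous work

Goldschmidt [2] predicted the formula for the one-level model, and Manai and Warzel proved it in [3]. Finer asymptotics for that model are in [4].

The only proof of Theorem 1 that I know is the one in [1]. It has four stages:

1. A percolation estimate on clusters of low-energy sites gives a "peeling principle" for one level.
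2. This principle is iterated over the levels of the GREM.
3. Slepian's lemma identifies the optimal level.
4. Gaussian interpolation for quantum partition functions, which uses positivity of the semigroup, passes from the GREM to the CREM.

The extension to longitudinal fields [5] uses the same peeling principle. The work [6] on $p$-spin models also relies on cluster estimates.

### What is new

The formula is due to [1], and the proof given here is new. Its main step is Proposition 3, an inequality valid for every potential on $Q$. The error term in this inequality is controlled by a one-line $\chi^2$ bound. None of the four stages above is needed, and the CREM is treated directly.

The proof also gives a finite-volume estimate, Proposition 4, which is uniform in $A$ and holds for arbitrary deterministic fields. For bounded fields it reduces the quantum pressure to classical pressures with error $O(N^{-1/4})$.

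From [1, 3] I keep the variational lower bound and the idea of deleting hopping terms to make the Hamiltonian block diagonal. Averaging over shifts of a grid is a familiar device in other settings [7, 8]. Here the grid lies on the energy axis.

Sections 2–4 prove Theorem 1. Section 5 contains two further applications.

### Standard facts used

**Peierls' inequality.** For a real symmetric matrix $M$, Jensen's inequality gives
$$\operatorname{Tr}e^M=\max\sum_i e^{\langle\psi_i,M\psi_i\rangle},$$
where the maximum is over orthonormal families. Hence $\operatorname{Tr}e^M$ and
$$F(M):=\ln\operatorname{Tr}e^M$$
are convex and increasing in $M$, and they do not increase on passing to a principal submatrix. Also, $F$ is 1-Lipschitz in the operator norm.

**Gaussian concentration** [9, Sections 2.5 and 5.4]. Let $Y_1,\dots,Y_m$ be $L$-Lipschitz functions of a standard Gaussian vector. Then $\mathbb P(|Y_i-\mathbb EY_i|>u)\le2e^{-u^2/(2L^2)}$ and $\mathbb E\max_i(Y_i-\mathbb EY_i)\le L\sqrt{2\ln m}$. In particular,
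$$\mathbb E\ln\sum_{i=1}^m e^{Y_i}\le\max_i\mathbb EY_i+L\sqrt{2\ln m}+\ln m. \tag{2}$$

**The classical formula, without field** [10, 11, 12]. For nondecreasing right-continuous $A:[0,1]\to[0,1]$, not necessarily normalized,
$$P_N(A):=\frac1N\,\mathbb E\ln\sum_{\sigma\in Q}e^{-\beta U(\sigma)}\longrightarrow\int_0^1f(\bar a)\,dx. \tag{3}$$
The classical free energy is also an input in [1]. The appendix recalls why the case of step functions implies (3) as stated.

## 2. A deterministic trace inequality

In this section $b\in\mathbb R^N$ is arbitrary. For $D\subset\{1,\dots,N\}$, let $B_D=\sum_{j\notin D}b_js_j$ be the field switched off on $D$. Write $B_{>k}=B_{\{1,\dots,k\}}$.

Let $\mathcal D$ be a family of subsets of $\{1,\dots,N\}$. A map $\delta:Q\to\mathcal D$ assigns to each configuration a set of frozen spins. Call the edge $\{\sigma,\sigma^j\}$ *kept* if $\delta(\sigma)=\delta(\sigma^j)$ and $j\notin\delta(\sigma)$. Otherwise call it *cut*.

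**Lemma 2.** *Let $W$ and $W_D$, $D\in\mathcal D$, be real functions on $Q$. Let $\delta:Q\to\mathcal D$ be a random map. Suppose there are nonnegative constants $t$, $R$ and $r_j(\sigma)$ such that, for all $\sigma$ and $j$,*
$$W(\sigma)\le W_{\delta(\sigma)}(\sigma)+t,\qquad 
\mathbf P\big(\{\sigma,\sigma^j\}\text{ is cut}\big)\le r_j(\sigma)+r_j(\sigma^j),\qquad 
\sum_{i=1}^N r_i(\sigma)^2\le R^2 .$$
*Then*
$$\operatorname{Tr}e^{W+B}\le e^{t+2R|b|}\sum_{D\in\mathcal D}\operatorname{Tr}e^{W_D+B_D}.$$

*Proof.* Let $B'$ be $B$ with the entries on cut edges set to zero. The entry of $B-\mathbf EB'$ at $(\sigma,\sigma^j)$ is $b_j$ times the probability that this edge is cut. For a unit vector $\psi$, the symmetry $\sigma\leftrightarrow\sigma^j$ and Cauchy–Schwarz give
$$|\langle\psi,(B-\mathbf EB')\psi\rangle|\le2\sum_{\sigma,j}r_j(\sigma)|\psi(\sigma)|\cdot|b_j\psi(\sigma^j)|\le2R|b|.$$
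By monotonicity and convexity,
$$\operatorname{Tr}e^{W+B}\le e^{2R|b|}\operatorname{Tr}e^{W+\mathbf EB'}\le e^{2R|b|}\,\mathbf E\operatorname{Tr}e^{W+B'}.$$
The matrix $W+B'$ is block diagonal with respect to the sets $\{\sigma:\delta(\sigma)=D\}$. The block labelled $D$ is at most the corresponding principal submatrix of $t+W_D+B_D$. Hence $\operatorname{Tr}e^{W+B'}\le e^t\sum_D\operatorname{Tr}e^{W_D+B_D}$ for every realization of $\delta$. ∎

**Proposition 3.** *Let $W_0,W_1,\dots,W_N=W$ be real functions on $Q$ such that $W_k$ depends only on $\sigma_1,\dots,\sigma_k$. Put*
$$g_j(\sigma)=W(\sigma^j)-W_{j-1}(\sigma),\qquad \Lambda=\max_\sigma\Big(\sum_{j=1}^N g_j(\sigma)^2\Big)^{1/2}.$$
*Then*
$$\operatorname{Tr}e^{W+B}\le e^{\sqrt{8\Lambda|b|}}\,\sum_{k=0}^N\operatorname{Tr}e^{W_k+B_{>k}}. \tag{4}$$

*Proof.* Fix $t>0$ and let $\theta$ be uniform on $[0,t)$. Divide $\mathbb R$ into the cells $[\theta+it,\theta+(i+1)t)$, $i\in\mathbb Z$. Two numbers at distance $d$ lie in different cells with probability at most $d/t$. Define
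$$\kappa(\sigma)=\min\{k:\ W_k(\sigma)\text{ lies in the same cell as }W(\sigma)\},\qquad\delta(\sigma)=\{1,\dots,\kappa(\sigma)\}.$$
Then $W(\sigma)\le W_{\kappa(\sigma)}(\sigma)+t$.

Suppose that $W(\sigma)$, $W(\sigma^j)$ and $W_{j-1}(\sigma)$ all lie in one cell. Since $W_k(\sigma)=W_k(\sigma^j)$ for every $k<j$, we get $\kappa(\sigma)=\kappa(\sigma^j)<j$. So the edge $\{\sigma,\sigma^j\}$ is kept. Therefore
$$\mathbf P\big(\{\sigma,\sigma^j\}\text{ is cut}\big)\le\frac{|g_j(\sigma)|+|g_j(\sigma^j)|}{t}.$$
Apply Lemma 2 with $r_j=|g_j|/t$ and $R=\Lambda/t$, and use $\inf_{t>0}(t+2\Lambda|b|/t)=\sqrt{8\Lambda|b|}$. ∎

## 3. Reduction to the classical model

Theorem 1 is trivial for $\beta=0$, so assume $\beta>0$. Write $A_z(x)=A(\min\{x,z\})$.

**Proposition 4.** *For every $N$, every $A$ as in Theorem 1 and every deterministic $b\in\mathbb R^N$,*
$$0\le\mathbb E\ln\operatorname{Tr}e^{-\beta(U-B)}-\max_{0\le k\le N}\Big[NP_N(A_{k/N})+\sum_{j>k}\ln\cosh\beta b_j\Big]\le\mathcal E_N,$$
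*where $\mathcal E_N=5\beta\sqrt{N|b|}+\beta\sqrt{2N\ln(N+1)}+\ln(N+1)$.*

*Proof.* Attach independent standard Gaussians $\xi_v$ to all $\pm1$-words $v$ of length at most $N$, including the empty word. Put $\alpha_0=A(0)$, $\alpha_i=A(i/N)-A((i-1)/N)$ for $i\ge1$, and
$$W_k(\sigma)=\beta\sum_{i=0}^k\sqrt{N\alpha_i}\;\xi_{\sigma_1\dots\sigma_i}.$$
Then $W_k$ has covariance $\beta^2NA_{k/N}(q)$, and $W=W_N$ has the law of $-\beta U$.

Let $Y_k=F(W_k+\beta B_{>k})$. The function $W_k$ commutes with $B_{>k}$, and every diagonal entry of $e^{\beta B_{>k}}$ equals $\prod_{j>k}\cosh\beta b_j$. So $\mathbb EY_k$ is the bracket in the statement.

Each $W_k(\sigma)$ is a linear function of $\xi$ of norm at most $\beta\sqrt N$. Hence $F(W+\beta B)$ and all the $Y_k$ are $\beta\sqrt N$-Lipschitz in $\xi$.

*Lower bound.* For any real function $V$ on $Q$ and any set $D$ of spins,
$$F(V+\beta B)\ge F(V+\beta B_D). \tag{5}$$
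Indeed, $V+\beta B_D$ has an orthonormal eigenbasis in which each vector has fixed values of the spins in $D$. Each $s_j$ with $j\in D$ has zero expectation in these vectors, so Peierls' inequality gives (5).

Since $W-W_k$ is centered and independent of $W_k$, Jensen's inequality and (5) give
$$\mathbb EF(W+\beta B)\ge\mathbb EF(W_k+\beta B)\ge\mathbb EY_k .$$

*Upper bound.* Fix $\sigma$. The variable $g_j(\sigma)$ involves only words that first differ from $\sigma$ at position $j$. Thus $g_1(\sigma),\dots,g_N(\sigma)$ are independent centered Gaussians of variance at most $\beta^2N$. A standard Gaussian $\zeta$ satisfies $\mathbb Ee^{\zeta^2/4}=\sqrt2$. Hence
$$\exp\frac{\mathbb E\Lambda^2}{4\beta^2N}\le\sum_{\sigma}\mathbb E\exp\frac{\sum_jg_j(\sigma)^2}{4\beta^2N}\le2^{3N/2},
\qquad\text{so}\qquad\mathbb E\Lambda\le3\beta N. \tag{6}$$
Apply (4) with the field $\beta b$, and take logarithms and expectations:
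$$\mathbb EF(W+\beta B)\le\sqrt{24}\,\beta\sqrt{N|b|}+\mathbb E\ln\sum_{k=0}^Ne^{Y_k}.$$
Now use (2). ∎

## 4. Proof of Theorem 1

**Passing to the limit.** Put $c=p-\ln2\ge0$. By the strong law of large numbers, almost surely $\sum_{j\le N}|b_j|=O(N)$, $\max_{j\le N}|b_j|=o(N)$, and
$$\max_{0\le k\le N}\Big|\sum_{k<j\le N}\ln\cosh\beta b_j-(N-k)c\Big|=o(N).$$
Fix such a sequence $(b_j)$. Then $|b|^2\le\max_j|b_j|\sum_j|b_j|=o(N^2)$, so $\mathcal E_N=o(N)$.

By Gaussian concentration and Borel–Cantelli, $\ln\operatorname{Tr}e^{-\beta(U-B)}$ is almost surely within $o(N)$ of its mean over $U$. With $G_N(z)=P_N(A_z)$, Proposition 4 therefore gives, almost surely,
$$\frac1N\ln\operatorname{Tr}e^{-\beta(U-B)}=\max_{z\in\{0,\frac1N,\dots,1\}}\big[G_N(z)+(1-z)c\big]+o(1). \tag{7}$$

Increasing $z$ adds an independent centered process to the potential, so $G_N$ is nondecreasing by Jensen's inequality. By (3), $G_N(z)\to G(z)=\int_0^1f(\bar a_z)\,dx$, where $\bar a_z$ is the right derivative of the concave hull of $A_z$.

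For any nondecreasing $H$, the supremum of $H(z)+(1-z)c$ over $[0,1]$ is within $c/n$ of its maximum over $\{0,\frac1n,\dots,1\}$, as one sees by rounding $z$ up. Apply this with $n=N$, and then with $n$ fixed and large. It shows that (7) converges to
$$\sup_{0\le z\le1}\,[G(z)+(1-z)c].$$

**Evaluating the supremum.** For $s\ge0$, let $x_s$ be the smallest maximizer of $A(x)-sx$ on $[0,1]$. It exists because $A$ is upper semicontinuous.

The point $x_s$ is also the smallest maximizer of $\bar A(x)-sx$. Indeed, the two maxima have the same value $M$. Moreover, for $y<x_s$ and small $\eta>0$, the affine function $M+sx+\eta(x-y)$ majorizes $A$, and hence $\bar A$. By concavity of $\bar A$, it follows that
$$\{x\in[0,1):\bar a(x)>s\}=[0,x_s). \tag{8}$$

The corresponding point for $A_z$ is the smallest maximizer of $A(x)-sx$ on $[0,z]$. It equals $x_s$ if $x_s\le z$, and it is at most $z$ otherwise. Applying (8) to both $A$ and $A_z$ gives $\bar a_z\le\bar a\,\mathbf 1_{[0,z)}$. Since $f$ is increasing and $f(0)=\ln2$,
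$$G(z)+(1-z)c\ \le\ \int_0^zf(\bar a)\,dx+(1-z)p\ \le\ \int_0^1\max\{f(\bar a),p\}\,dx. \tag{9}$$

Choose $u\ge0$ with $f(u)=p$, and take $z=x_u$. By (8), the second inequality in (9) is then an equality. If $x_s>z$, then $s<u$, and so
$$A(x)-sx=(A(x)-ux)+(u-s)x$$
has $z$ as its only maximizer on $[0,z]$. Hence $\bar a_z=\bar a\,\mathbf 1_{[0,z)}$, and the first inequality is an equality too. This proves (1). ∎

## 5. Two further applications of Lemma 2

### The non-hierarchical GREM

Fix $n$ and split the spins into blocks $I_1,\dots,I_n$ with $|I_i|=L_iN+O(1)$, where $L_i>0$ and $\sum_iL_i=1$. For $J\subset\{1,\dots,n\}$ put $I_J=\bigcup_{i\in J}I_i$. Let
$$U=\sum_JU_J,\qquad U_J(\sigma)=\sqrt{Na_J}\;\xi^J_{\sigma|_{I_J}}.$$
Here all the $\xi$'s are independent standard Gaussians, $a_J\ge0$, $a_\emptyset=0$ and $\sum_Ja_J=1$.

Let $D\subset\{1,\dots,n\}$, and let $S$ be a maximal chain $\emptyset=S_0\subset\dots\subset S_{|D|}=D$. Consider the classical GREM on the spins $I_D$ whose $i$-th level is the block $S_i\setminus S_{i-1}$, with variance $N\sum_{J\subset S_i,\,J\not\subset S_{i-1}}a_J$. Let $\Phi_D(\beta,S)$ be its limiting pressure, normalized by $N$. After rescaling, the classical theorem of Bolthausen and Kistler [13, Theorem 1] states that
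$$\frac1N\,\mathbb E\ln\sum_{\sigma\in\{\pm1\}^{I_D}}e^{-\beta\sum_{J\subset D}U_J(\sigma)}\longrightarrow\min_S\Phi_D(\beta,S). \tag{10}$$

**Theorem 5** ([1, Theorem 1.7]). *For fields as in Theorem 1, almost surely,*
$$\lim_{N\to\infty}\frac1N\ln\operatorname{Tr}e^{-\beta(U-B)}=\max_D\Big[\min_S\Phi_D(\beta,S)+p\sum_{i\notin D}L_i\Big].$$

*Proof.* Put $X_J=-\beta U_J$, $W=\sum_JX_J$, $W_D=\sum_{J\subset D}X_J$ and $Y_D=F(W_D+\beta B_{I_D})$.

Fix $t>0$ and call $J$ *active* at $\sigma$ if $X_J(\sigma)>t$. Let $D(\sigma)$ be the union of the active sets, and let $\delta(\sigma)=I_{D(\sigma)}$. Then $W(\sigma)\le W_{D(\sigma)}(\sigma)+2^nt$.

If no $J$ with $j\in I_J$ is active at $\sigma$ or at $\sigma^j$, then both configurations have the same active sets and the edge is kept. So Lemma 2 applies to this deterministic $\delta$, with
$$r_j(\sigma)=\frac1t\sum_{J:\,j\in I_J}|X_J(\sigma^j)|,\qquad R=\frac{\Lambda'}t,\qquad \Lambda'=\sum_J\max_\sigma\Big(\sum_{j\in I_J}X_J(\sigma^j)^2\Big)^{1/2}.$$
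Optimizing over $t$ gives
$$F(W+\beta B)\le\sqrt{2^{n+3}\Lambda'\beta|b|}+\ln\sum_De^{Y_D}.$$

For fixed $J$ and $\sigma$, the variables $X_J(\sigma^j)$, $j\in I_J$, are independent. The computation (6) therefore gives $\mathbb E\Lambda'\le3\cdot2^n\beta N$. Fix $(b_j)$ as in Section 4. Using (2) for the upper bound, and Jensen's inequality with (5) for the lower bound, we obtain
$$\mathbb EF(W+\beta B)=\max_D\mathbb EY_D+o(N).$$
The trace defining $Y_D$ factorizes over $I_D$ and its complement. Thus (10) and the strong law show that $\mathbb EY_D/N$ converges to the bracket in the theorem. Concentration and Borel–Cantelli finish the proof. ∎

### The peeling principle

The peeling principle was not used above, but it also follows from Lemma 2.

Let $I=\{1,\dots,\lceil xN\rceil\}$ with $0<x\le1$. Let $X(\sigma)=X_{\sigma|_I}$, where the $X_\tau$ are i.i.d. for each $N$. Let $V$ be a random potential and $b$ a random field, with $(V,b)$ independent of $X$. We use the following consequences of [1, Assumptions 2.1 and 2.2].

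- (a) For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that $\mathbb P(X_\tau<-\varepsilon N)\le e^{-c_\varepsilon N}$ for large $N$.
- (b) For random probability weights $w$ independent of $X$, almost surely $\sum_\tau w_\tau X_\tau=o(N)$.
- (c) Almost surely $|b|=o(N)$.

**Theorem 6** ([1, Theorem 2.3]). *Almost surely,*
$$F(-\beta(V+X-B))=\max\big\{F(-\beta(V-B)),\ F(-\beta(V+X-B_I))\big\}+o(N).$$

*Proof.* By (5), the left side is at least the second term of the maximum. By convexity of $F$, it is also at least the first term minus $\beta\operatorname{Tr}(\rho X)$, where $\rho$ is the Gibbs state of $V-B$. By (b), $\operatorname{Tr}(\rho X)=o(N)$.

For the upper bound, let $\delta(\sigma)=I$ if $X(\sigma)<-\varepsilon N$, and $\delta(\sigma)=\emptyset$ otherwise. Apply Lemma 2 to the field $\beta b$, with
$$W=W_I=-\beta(V+X),\quad W_\emptyset=-\beta V,\quad t=\beta\varepsilon N,\quad r_j(\sigma)=\mathbf 1\{j\in I,\ X(\sigma^j)<-\varepsilon N\}.$$
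Let $R^2=\max_\sigma\sum_jr_j(\sigma)^2$. By (a) and a union bound, $\mathbb P(R^2\ge K)\le2^NN^Ke^{-c_\varepsilon KN}$ for large $N$. This is summable for any integer $K>(\ln2)/c_\varepsilon$, so $R$ is almost surely bounded.

By (c), the left side exceeds the maximum by at most $\beta\varepsilon N+2\beta R|b|+\ln2=\beta\varepsilon N+o(N)$. Let $\varepsilon\downarrow0$ along a sequence. ∎

## Appendix: the form of the classical results

**Conventions.** The sources normalize the total variance and disregard the rounding of block sizes. These conventions do not affect (3) or (10):

- A constant factor in the covariance can be absorbed into $\beta$.
- A value $A(0)>0$ adds a centered constant to $U$.
- A spin on which $U$ does not depend contributes $\ln2=f(0)$.
- Doubling the number of states of a block changes the expected logarithm of the partition function by $O(\sqrt N)$, by (2).

The minimum in [13] is over all chains. Maximal chains suffice, because refining a chain increases covariances and so cannot increase the classical pressure.

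**General $A$.** Formula (3) for step functions was found in [10] and proved in [11]. The extension in [12] needs no further regularity of $A$, as we now recall.

The step functions $A^{(n)}=\lfloor nA\rfloor/n$ are within $1/n$ of $A$. The classical Gaussian comparison bound gives $|P_N(A)-P_N(A^{(n)})|\le\beta^2/n$ for every $N$. The concave hulls also converge uniformly, so their derivatives $\bar a^{(n)}$ converge to $\bar a$ almost everywhere.

Finally, $f(s)\le\ln2+\beta\sqrt{2s\ln2}$ and $\int_0^1\bar a^{(n)}dx\le1$. The functions $f(\bar a^{(n)})$ are therefore bounded in $L^2[0,1]$, and their integrals converge to $\int_0^1f(\bar a)\,dx$.
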